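\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,url}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\def\T{\mathsf T}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\e{\mathbf e}
\def\va{\mathbf a}
\def\vh{\mathbf h}
\def\vn{\mathbf n}
\def\vu{\mathbf u}
\def\vx{\mathbf x}
\def\vy{\mathbf y}
\def\vz{\mathbf z}
\def\bxi{\boldsymbol\xi}
\def\fA{\mathfrak A}
\def\fB{\mathfrak B}
\def\fC{\mathfrak C}
\def\fE{\mathfrak E}
\def\cH{\mathcal H}
\def\cN{\mathcal N}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Weyl sums over arbitrary sets]{Hypercontractivity and local mean values of Weyl sums over arbitrary sets}
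\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Vinogradov's mean value theorem of degree $d$ is the linear case of a hypercontractive inequality for polynomials in the terms of a Weyl sum. We deduce an asymptotic formula for the $2s$-th moment of a Weyl sum of length $N$ over the sum of two arbitrary sets, each of measure down to about $N^{-d^2/(8s)}$. For the mean square, this exponent is within a factor $2+o(1)$ of the best possible as $d\to\infty$. In the same range we obtain Wooley's extended main conjecture for every convex body, for every set of small doubling, and for all but very few translates of every measurable set.
\end{abstract}

\subjclass[2020]{Primary: 11L15; Secondary: 11D45, 42B05}
\keywords{Weyl sum, mean value theorem, hypercontractivity, decoupling}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
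Consider the Weyl sums
$$
S_d(\vx;N)=\sum_{n=1}^N\e(x_1n+\ldots+x_dn^d),\qquad \e(z)=\exp(2\pi iz).
$$
By the work of Bourgain, Demeter and Guth~\cite{BDG} and Wooley~\cite{W1,W2}, they have square-root cancellation in every moment of order at most $d(d+1)$ over the full torus. At a given point far less is known. Brandes, Chen and Shparlinski~\cite{BCS} approach the gap between these two situations by averaging over small cubes, and ask how small the domain can be before the average stops resembling the global one.

A conjecture of Wooley~\cite{W3} predicts an answer that does not depend on the shape of the domain: square-root cancellation should persist on \emph{every} set whose measure exceeds about $N^{-d^2/4}$. The available results need the domain to be a box or to have some similar geometry. On a general set, H\"older's inequality loses a power of the measure.

Here we obtain results which require no geometry and which hold for measures as small as $N^{-cd^2}$. Let $\vx$ and $\vy$ be chosen independently from two arbitrary sets. We show that the moments of $S_d(\vx+\vy;N)$ of any fixed order agree asymptotically with the global ones. For the mean square, it is enough that both sets have measure a little larger than $N^{-d^2/8}$ when $d$ is even, while the conclusion is false for some sets of measure about $N^{-d^2/4}$. Results on a single set follow from this.

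The main tool is an extension of the mean value theorem. That theorem says that \emph{linear} combinations of the terms of a Weyl sum satisfy Khintchine's inequality, up to a factor $N^{o(1)}$, in moments of order up to about $d^2$. We prove that \emph{polynomials} of degree $r$ in these terms and their conjugates satisfy Bonami's inequality~\cite{Bon}, with the same loss, in moments of order up to about $d^2/r^2$.

We do not prove Wooley's conjecture in full. For an individual set without additive structure it remains open. Our range of measures also shrinks as the order of the moment grows, and we treat only moments of order at most $d$.

\subsection{Set-up}
Let $d\ge2$, let $\T_d=(\R/\Z)^d$, and put
$$
\gamma(n)=(n,\ldots,n^d),\qquad s(d)=d(d+1)/2.
$$
For complex weights $\va=(a_n)_{n=1}^N$ and a measurable set $\fB\subseteq\T_d$, write
$$
S_d(\vx;\va,N)=\sum_{n=1}^Na_n\e(\vx\cdot\gamma(n)),\qquad
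I_{s,d}(\fB;\va,N)=\int_{\fB}|S_d(\vx;\va,N)|^{2s}d\vx,
$$
and let $J_{s,d}(\va,N)=I_{s,d}(\T_d;\va,N)$. We omit $\va$ when all weights equal $1$. For integers $1\le s\le d$, Newton's identities give
\begin{equation}\label{eq:diag}
J_{s,d}(\va,N)\le s!\|\va\|_2^{2s}\qquad\text{and}\qquad J_{s,d}(N)=s!N^s+O(N^{s-1}).
\end{equation}

For Borel probability measures $\mu,\nu$ on $\T_d$ we define
$$
K_{s,d}(\mu,\nu;\va,N)=\iint|S_d(\vx+\vy;\va,N)|^{2s}d\mu(\vx)\,d\nu(\vy).
$$
The only feature of $\mu$ that enters our bounds is its largest density at the scale on which Weyl sums vary, namely
$$
D(\mu)=\sup_{\bxi\in\T_d}\frac{\mu(\bxi+\fC)}{\lambda(\fC)},\qquad
\fC=\prod_{j=1}^d\left[-\frac1{4dN^j},\frac1{4dN^j}\right].
$$
Here $\lambda$ is the Lebesgue measure. If $\mu_\fA$ denotes the uniform probability measure on a set $\fA$ of positive measure, then
\begin{equation}\label{eq:D}
D(\mu_\fA)\le\lambda(\fA)^{-1}.
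\end{equation}

\subsection{Notation}
The constants implied by $O$, $\ll$ and $\asymp$ may depend on $d$ and on the small positive parameters $\varepsilon$ and $\eta$. A bound $U\le VN^{o(1)}$ means that $U\ll VN^\varepsilon$ for every $\varepsilon>0$. All bounds are uniform in the sets, measures and coefficients involved, and $N$ is always assumed to be large.

Norms of functions are taken with respect to $\lambda$, and norms of sequences with respect to counting measure. We put $\widehat\mu(\vh)=\int\e(\vh\cdot\vx)\,d\mu(\vx)$, and similarly for functions. For a prime $p$, we write $v_p$ for the $p$-adic valuation and $\Z_{(p)}$ for the ring of rationals $t$ with $v_p(t)\ge0$.

\section{What is known and what is expected}

\subsection{Earlier results and Wooley's conjecture}
The weighted mean value theorem~\cite{BDG,W2} states that
\begin{equation}\label{eq:MVT}
\|S_d(\,\cdot\,;\va,N)\|_{d(d+1)}\le N^{o(1)}\|\va\|_2 .
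\end{equation}
Its conjectured local form is~\cite[Conjecture~8.2]{W3}.

\begin{conj}[Wooley]\label{conj:W}
If $s>0$ and $\fB\subseteq\T_d$ is measurable with $\lambda(\fB)\gg N^{1-s(d)/2}$, then
$$
I_{s,d}(\fB;N)\le\lambda(\fB)N^{s+o(1)}+N^{2s-s(d)+o(1)}.
$$
\end{conj}

For $s\le s(d)$, the bound~\eqref{eq:MVT} and H\"older's inequality give only
$$
I_{s,d}(\fB;N)\le\lambda(\fB)^{1-s/s(d)}N^{s+o(1)}.
$$
More is known for special domains. Cubes are treated by Demeter and Langowski~\cite{DL} and by Brandes, Chen and Shparlinski~\cite{BCS}, and quartic sums are studied further in~\cite{FFGH}. Boxes that are short in the last coordinate are the subject of small cap decoupling~\cite{DGW,GM,JO}. Wooley~\cite{W4} has recently found the sharp bound on the hyperplane $x_1=0$.

The approach of~\cite{BCS} uses the bounds of Brandes and Hughes~\cite{BH} and Wooley~\cite{W3} for inhomogeneous Vinogradov systems. These control the size of individual Fourier coefficients of $|S_d|^{2s}$. Our approach is complementary: we control how much of the Fourier transform of the domain can lie on the frequencies of $|S_d|^{2s}$.

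\subsection{Two benchmarks}\label{sec:bench}
Take $s=1$ and two sets $\fA,\fB$. The non-constant Fourier coefficients of $|S_d(\vx;N)|^2$ are $0$ or $1$. Hence Parseval's identity gives
\begin{equation}\label{eq:asymp}
K_{1,d}(\mu_\fA,\mu_\fB;N)=(1+o(1))N
\end{equation}
when $\lambda(\fA)\lambda(\fB)\ge N^{-2+\varepsilon}$. One can do better by using Newton's identities to compare moments of order at most $d$ with those arising from independent random phases. Bonami's inequality then allows the exponent $2$ to be replaced by $2\lfloor d/2\rfloor$, which is still linear in $d$.

In the other direction, polynomials that are nearly symmetric about the midpoint of the range give the following obstruction.

\begin{prop}\label{prop:obstr}
There is a set $\fA\subseteq\T_d$ with $\lambda(\fA)\asymp N^{-\lceil d/2\rceil^2}$ and
$$
K_{1,d}(\mu_\fA,\mu_\fA;N)\ge 3N/2.
$$
\end{prop}

Thus these two arguments leave the true exponent anywhere between about $d$ and about $d^2/2$. We show that it is quadratic in $d$.

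\section{New bounds}

\subsection{A hypercontractive mean value theorem}
For $1\le r\le d$, let $\Gamma_r\subseteq\Z^d$ be the set of all vectors
$$
\pm\gamma(n_1)\pm\ldots\pm\gamma(n_k),\qquad 0\le k\le r,\quad 1\le n_1,\ldots,n_k\le N,
$$
and put
$$
q(r)=\lfloor d/r\rfloor\left(\lfloor d/r\rfloor+1\right).
$$

\begin{theorem}\label{thm:hyper}
Let $1\le r\le d$. Every trigonometric polynomial $F$ on $\T_d$ with frequencies in $\Gamma_r$ satisfies
$$
\|F\|_{q(r)}\le N^{o(1)}\|F\|_2.
$$
\end{theorem}

The case $r=1$ is equivalent to~\eqref{eq:MVT}. For $r\ge2$ the point is that the coefficients of $F$ are arbitrary. Writing $F$ as a sum of products of Weyl sums and applying~\eqref{eq:MVT} to each product in general loses a power of $N$.

\subsection{Mean values over sums of two sets}
For an integer $1\le s\le d/2$ define
$$
\vartheta(s,d)=\min_{1\le j\le s}j\,q(2j).
$$
Since $q(r)\ge(d/r)(d/r-1)$, we have
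\begin{equation}\label{eq:theta}
\vartheta(s,d)\ge\frac{d^2}{4s}-\frac d2 .
\end{equation}

\begin{theorem}\label{thm:two}
Let $1\le s\le d/2$ be an integer and let $\|\va\|_\infty\le1$. For all probability measures $\mu,\nu$ on $\T_d$ we have
$$
\left|K_{s,d}(\mu,\nu;\va,N)-J_{s,d}(\va,N)\right|\le N^{o(1)}\sum_{j=1}^sN^{s-j}\left(D(\mu)D(\nu)\right)^{1/q(2j)}.
$$
In particular, if $D(\mu)D(\nu)\ll N^{\vartheta(s,d)-\varepsilon}$, then
\begin{equation}\label{eq:two}
K_{s,d}(\mu,\nu;\va,N)=J_{s,d}(\va,N)+O\bigl(N^{s-\varepsilon/d^2}\bigr).
\end{equation}
\end{theorem}

By~\eqref{eq:D}, the formula~\eqref{eq:two} holds for the uniform measures on any two sets with $\lambda(\fA)\lambda(\fB)\ge N^{-\vartheta(s,d)+\varepsilon}$. The measures may also be singular. For finite well-spaced sets of points, the case $s=1$ is a counterpart for Weyl sums of Heath-Brown's estimate~\cite{HB} for Dirichlet polynomials over difference sets.

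For large $d$ we get enough moments to describe the distribution.

\begin{cor}\label{cor:distr}
For every $\varepsilon>0$ there are $c>0$ and $d_0$ with the following property. If $d\ge d_0$, $N\ge N_0(d,\varepsilon)$ and $D(\mu)D(\nu)\le N^{cd^2}$, then for all $t\ge0$ we have
$$
\left|(\mu\times\nu)\left\{(\vx,\vy):~|S_d(\vx+\vy;N)|^2>tN\right\}-e^{-t}\right|\le\varepsilon.
$$
\end{cor}

\subsection{Mean values over a single set}
Throughout this subsection, $1\le s\le d/2$ is an integer, $\|\va\|_\infty\le1$ and $\vartheta=\vartheta(s,d)$. We first show that any set can misbehave at only very few locations.

\begin{theorem}\label{thm:shift}
Let $\fB\subseteq\T_d$ have positive measure and let $0<\rho\le1$. The set $\fE$ of all $\bxi\in\T_d$ with
$$
\left|I_{s,d}(\bxi+\fB;\va,N)-\lambda(\fB)J_{s,d}(\va,N)\right|>\rho\lambda(\fB)N^s
$$
satisfies
$$
\lambda(\fE)\le\rho^{-q(2)}\lambda(\fB)^{-1}N^{-\vartheta+o(1)}.
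$$
\end{theorem}

No location has to be excluded if the measure of $\fB$ in Conjecture~\ref{conj:W} is replaced by that of $\fB+\fB$.

\begin{theorem}\label{thm:sumset}
For every compact set $\fB\subseteq\T_d$ with $\lambda(\fB)\ge N^{-\vartheta/2+\varepsilon}$ we have
$$
I_{s,d}(\fB;\va,N)\le\left(s!+O\bigl(N^{-\varepsilon/d^2}\bigr)\right)\lambda(\fB+\fB)N^s.
$$
\end{theorem}

In this range, Conjecture~\ref{conj:W} therefore holds whenever $\lambda(\fB+\fB)\le\lambda(\fB)N^{o(1)}$. For example, consider a Bohr set, defined by requiring $\vh_i\cdot\vx$ to be within $\delta_i$ of an integer for $1\le i\le k$. Its sumset is covered by $4^k$ of its translates. So all translates of Bohr sets of rank $k=o(\log N)$ are included, whatever the vectors $\vh_i\in\Z^d$.

For convex sets we have an asymptotic formula, uniformly in their shape and position.

\begin{theorem}\label{thm:convex}
For every convex body $\fB\subseteq[0,1]^d$ with $\lambda(\fB)\ge N^{-\vartheta/2+\varepsilon}$ we have
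$$
I_{s,d}(\fB;\va,N)=\lambda(\fB)\left(J_{s,d}(\va,N)+O\bigl(N^{s-\varepsilon/d^2}\bigr)\right).
$$
\end{theorem}

Finally, averages over closed subgroups of $\T_d$ count the solutions of Vinogradov's system modulo an arbitrary lattice.

\begin{theorem}\label{thm:lattice}
Let $\Lambda$ be a subgroup of $\Z^d$ with at most $N^{\vartheta/2-\varepsilon}$ points in the box $\prod_{j=1}^d[-N^j,N^j]$. Then the number of solutions of
$$
\gamma(n_1)+\ldots+\gamma(n_s)-\gamma(n_{s+1})-\ldots-\gamma(n_{2s})\in\Lambda,\qquad1\le n_1,\ldots,n_{2s}\le N,
$$
is $J_{s,d}(N)+O\bigl(N^{s-\varepsilon/d^2}\bigr)$.
\end{theorem}

\subsection{Discussion and comparison}
Table~\ref{tab} concerns the exponents $\tau$ such that~\eqref{eq:asymp} holds for all sets with $\lambda(\fA)\lambda(\fB)\ge N^{-\tau+\varepsilon}$. For $d=2m$, Theorem~\ref{thm:two} gives $\tau=m(m+1)$, while Proposition~\ref{prop:obstr} forces $\tau\le2m^2$.

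\begin{table}[ht]
\centering
\begin{tabular}{|l||c|c|c|c|c|c|}
\hline
$d$ & 2 & 4 & 6 & 8 & 10 & 20\\ \hline
Newton's identities & 2 & 4 & 6 & 8 & 10 & 20\\ \hline
Theorem~\ref{thm:two} & 2 & 6 & 12 & 20 & 30 & 110\\ \hline
Limit from Proposition~\ref{prop:obstr} & 2 & 8 & 18 & 32 & 50 & 200\\ \hline
\end{tabular}
\medskip
\caption{Admissible values of $\tau$, and an upper limit}\label{tab}
\end{table}

The remaining factor of two reflects a familiar difficulty. Let $c$ be an integer close to $N/2$. After a unimodular change of coordinates, the frequencies $\gamma(c+n)-\gamma(c-n)\in\Gamma_2$ become $2(n,0,n^3,0,\ldots)$. For $d=2m$, Theorem~\ref{thm:hyper} thus contains the weighted mean value estimate for the system of exponents $1,3,\ldots,2m-1$ in moments of order up to $m(m+1)$. This is exactly the range given for that system by~\cite[Theorem~1.1]{W2}, and the conjectured range is $2m^2$. Any increase in $q(2)$ would extend the former range.

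\begin{remark}
No argument that applies equally to real nodes can improve $q(r)$. Let $Q$ be a monic polynomial of degree $r$ with distinct real roots. By Newton's identities, the $j$-th power sum of the roots of $Q(X)=t$ is a polynomial in $t$ of degree $\lfloor j/r\rfloor$. If $t$ runs over a short arithmetic progression, the corresponding frequencies give a Weyl sum of degree $\lfloor d/r\rfloor$, whose critical exponent is $q(r)$.
\end{remark}

\section{Proof of Proposition~\ref{prop:obstr}}

Put $c=\lfloor(N+1)/2\rfloor$, and define $\vy=\vy(\vx)$ by the identity
$$
\vx\cdot\gamma(c+v)=\vx\cdot\gamma(c)+y_1v+\ldots+y_dv^d.
$$
The map $\vx\mapsto\vy$ is given by a unipotent integer matrix, so it is a measure-preserving automorphism of $\T_d$. Let $\fA$ be the set of $\vx$ such that $y_j$ is within $N^{-j}/(100d)$ of an integer for every odd $j$. The odd integers up to $d$ add up to $\lceil d/2\rceil^2$, so $\fA$ has the stated measure.

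For $\vx\in\fA$ and $|v|<c$, the phase $\vx\cdot(\gamma(c+v)-\gamma(c-v))$ is within $1/50$ of an integer. Since $\fA=-\fA$, the function $\widehat{\mu_\fA}$ is real, and it is at least $\cos(\pi/25)$ at each of these frequencies. Keeping only them and the diagonal terms, we obtain
$$
K_{1,d}(\mu_\fA,\mu_\fA;N)=\sum_{n,n'=1}^N\widehat{\mu_\fA}\left(\gamma(n)-\gamma(n')\right)^2\ge N+(2c-2)\cos^2(\pi/25)\ge\frac{3N}2 .
$$

\section{Decoupling one variable at a time}

Suppose that each of several variables is confined to a residue class modulo $p^a$. A polynomial whose derivatives of orders $1,\ldots,m$ vanish at a point of one of these classes is nearly constant on that class. With $m$ conditions for each variable, we can build translations of $\T_d$ that act on one variable as a full Vinogradov system of degree $m$ and leave the others alone. Averaging over these translations refines the class of that variable, however the coefficients couple it to the others.

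The gradual refinement of scales goes back to Pramanik and Seeger~\cite{PS}. Eliminating a group of variables by a high order of vanishing is also the basic step of efficient congruencing~\cite{W1,W2}.

\subsection{The $p$-adic mean value theorem}
Our only deep input is the $p$-adic form of the decoupling theorem of~\cite{BDG}. In an equivalent weighted form it is due to Wooley~\cite[Section~3]{W2}. For the formulation as decoupling over $\Q_p$, see Li~\cite{Li}.

For a function $G$ on $(\Z/p^{mg}\Z)^m$ we write
$$
[G]_q=\Bigl(p^{-m^2g}\sum_{\vu}|G(\vu)|^q\Bigr)^{1/q}.
$$

\begin{lemma}\label{lem:dec}
Let $m\ge1$, $q=m(m+1)$ and $\eta>0$, and let $p>m$ be prime. There is a constant $C=C(m,p,\eta)\ge1$ with the following property. Let $g\ge1$ be an integer, let $(B_v)_{v\in\Z}$ be a finitely supported sequence, and put
$$
G_w(\vu)=\sum_{v\equiv w\ (\mathrm{mod}\ p^g)}B_v\,\e\left(\frac{u_1v+\ldots+u_mv^m}{p^{mg}}\right).
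$$
Then
$$
\Bigl[\sum_{w\bmod p^g}G_w\Bigr]_q^2\le Cp^{g\eta}\sum_{w\bmod p^g}[G_w]_q^2 .
$$
\end{lemma}

This is $\ell^2$ decoupling for the moment curve in $\Q_p^m$ at scale $p^{-g}$, applied to an exponential sum cut off to the ball $p^{-mg}\Z_p^m$. For $m=1$ it is Parseval's identity. We need no information on how $C$ depends on $p$.

\subsection{Interpolation}
Fix positive integers $k,m$ with $km\le d$. For a polynomial $H$, let $H^{[l]}=H^{(l)}/l!$. Given $\vz\in\Z^k$, consider the linear map
$$
H\longmapsto\left(H^{[l]}(z_i)\right)_{1\le i\le k,\ 1\le l\le m}
$$
on the span of $X,\ldots,X^{km}$. In this basis its matrix is a square integer matrix. Let $\Delta(\vz)$ be its determinant.

\begin{lemma}\label{lem:interp}
Let $z_1,\ldots,z_k\in[1,N]$ be distinct integers. Then
\begin{equation}\label{eq:Delta}
1\le|\Delta(\vz)|\le N^{3d^2}.
\end{equation}
Moreover, for each $1\le i_0\le k$ there are $H_1,\ldots,H_m\in\Delta(\vz)^{-1}\Z[X]$, of degree at most $d$ and with no constant term, such that for $1\le i\le k$ and $1\le j,l\le m$,
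$$
H_j^{[l]}(z_i)=\begin{cases}1&\text{if }i=i_0\text{ and }l=j,\\0&\text{otherwise.}\end{cases}
$$
\end{lemma}

\begin{proof}
If $H$ lies in the kernel of the map, then $H'$ has degree less than $km$ and has $km$ zeros, counted with multiplicity. Hence $H=0$, and so $\Delta(\vz)\ne0$. The matrix entries are at most $(2N)^d$, which gives $|\Delta(\vz)|\le d!(2N)^{d^2}\le N^{3d^2}$. The second assertion follows from Cramer's rule.
\end{proof}

\subsection{Refining the residue classes}
Keep $k$ and $m$ as above and let $q=m(m+1)$. Fix $\eta>0$, a prime $p>d$, integers $b_1,\ldots,b_k$ not divisible by $p$, and complex coefficients $c_\vn$ indexed by $\vn\in[1,N]^k\cap\Z^k$. For a set $\cN$ of such tuples put
\begin{equation}\label{eq:FN}
F_\cN(\vx)=\sum_{\vn\in\cN}c_\vn\,\e\Bigl(\sum_{i=1}^kb_i\,\vx\cdot\gamma(n_i)\Bigr).
\end{equation}
We call $\cN$ \emph{$g$-separated} if every $\vn\in\cN$ has distinct coordinates and satisfies $v_p(\Delta(\vn))\le g$. This property passes to subsets.

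\begin{lemma}\label{lem:step}
Let $g\ge1$ and $a\ge(m+1)g$ be integers. Suppose that $\cN$ is $g$-separated and that all its elements are congruent modulo $p^a$. Fix $1\le i_0\le k$, and partition $\cN$ into sets $\cN_w$ according to the class of $n_{i_0}$ modulo $p^{a+g}$. Then
$$
\|F_\cN\|_q^2\le Cp^{g\eta}\sum_w\|F_{\cN_w}\|_q^2,
$$
where $C$ is the constant of Lemma~\ref{lem:dec}.
\end{lemma}

\begin{proof}
We may assume that $\cN$ contains some tuple $\vz$. Write each $\vn\in\cN$ as $n_i=z_i+p^av_i$ with $v_i\in\Z$, and index the parts so that $\cN_w$ is given by $v_{i_0}\equiv w\pmod{p^g}$. Take the polynomials $H_j$ of Lemma~\ref{lem:interp} for $\vz$ and $i_0$. For $\vu\in\{0,\ldots,p^{mg}-1\}^m$ define
$$
Q_\vu(X)=\sum_{j=1}^mu_j\,p^{-aj-mg}H_j(X).
$$

Expand $Q_\vu(n_i)$ by Taylor's formula about $z_i$. Every number $H_j^{[l]}(z_i)$ has valuation at least $-g$. Hence each term of order $l\ge m+1$ has valuation at least
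$$
al-aj-mg-g\ge a-(m+1)g\ge0.
$$
The terms of orders $1,\ldots,m$ are given by Lemma~\ref{lem:interp}. Thus, modulo $\Z_{(p)}$,
\begin{equation}\label{eq:Qu}
Q_\vu(n_i)-Q_\vu(z_i)\equiv
\begin{cases}
p^{-mg}\left(u_1v_{i_0}+\ldots+u_mv_{i_0}^m\right)&\text{if }i=i_0,\\
0&\text{if }i\ne i_0.
\end{cases}
\end{equation}

Let $\psi:\Q\to\R/\Z$ be the $p$-adic fractional part. This is the additive homomorphism that vanishes on $\Z_{(p)}$ and is reduction modulo $1$ on $\Z[1/p]$. Let $\vy_\vu\in\T_d$ be obtained by applying $\psi$ to the coefficients of $X,\ldots,X^d$ in $Q_\vu$. Then $\vy_\vu\cdot\gamma(n)=\psi(Q_\vu(n))$ for all $n\in\Z$. By~\eqref{eq:Qu}, for every $\vx$ and $w$ we have
$$
F_{\cN_w}(\vx+\vy_\vu)=\omega_\vu\sum_{v\equiv w\ (\mathrm{mod}\ p^g)}B_v(\vx)\,\e\left(\frac{b_{i_0}(u_1v+\ldots+u_mv^m)}{p^{mg}}\right).
$$
Here $B_v(\vx)$ is the part of $F_\cN(\vx)$ with $v_{i_0}=v$. The factor $\omega_\vu=\e\left(\sum_ib_i\psi(Q_\vu(z_i))\right)$ has modulus $1$ and does not depend on $w$.

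Multiplication by $b_{i_0}$ permutes the vectors $\vu$ modulo $p^{mg}$. Hence, for each fixed $\vx$, Lemma~\ref{lem:dec} yields
$$
\left[F_\cN(\vx+\vy_\vu)\right]_q^2\le Cp^{g\eta}\sum_w\left[F_{\cN_w}(\vx+\vy_\vu)\right]_q^2,
$$
with the averages taken over $\vu$. Now take the $L^{q/2}$ norm in $\vx$ and use the triangle inequality, as we may since $q\ge2$. By translation invariance, the $L^{q/2}$ norm of $\vx\mapsto[F(\vx+\vy_\vu)]_q^2$ equals $\|F\|_q^2$ for any $F$. The lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:hyper}}

Put $m=\lfloor d/r\rfloor$ and $q=m(m+1)$, and fix $0<\eta<1$.

\subsection{Choosing the prime}
The variables in a frequency may be very close to each other in any one metric. As in Linnik's $p$-adic method (see~\cite[Chapter~5]{Vau}), we avoid this by letting the prime depend on the frequency. Fix a set $\mathcal P$ of $\lceil3d^2/\eta\rceil$ primes greater than $d$, independently of $N$.

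Collecting equal terms, we can write every non-zero $\vh\in\Gamma_r$ as
$$
\vh=b_1\gamma(n_1)+\ldots+b_k\gamma(n_k),
$$
where $1\le k\le r$, the $n_i\in[1,N]$ are distinct, and $1\le|b_i|\le r$. Fix one such representation for each $\vh$. Note that $km\le d$, and that no prime in $\mathcal P$ divides any $b_i$. By~\eqref{eq:Delta},
$$
\prod_{p\in\mathcal P}p^{v_p(\Delta(\vn))}\le N^{3d^2},
$$
so we may assign to $\vh$ a prime $p\in\mathcal P$ with $p^{v_p(\Delta(\vn))}\le N^\eta$.

There are $O(1)$ possibilities for $(k,b_1,\ldots,b_k,p)$, and the constant term of $F$ is at most $\|F\|_2$ in modulus. So by the triangle inequality it is enough to bound a single sum $F_\cN$ of the form~\eqref{eq:FN} in which
$$
\sum_{\vn\in\cN}|c_\vn|^2\le\|F\|_2^2
$$
and $\cN$ is $g$-separated, with $g=\lfloor\eta\log N/\log p\rfloor$. Since $N$ is large, we have $g\ge1$ and
\begin{equation}\label{eq:g}
N^{\eta/2}\le p^g\le N^\eta .
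\end{equation}

\subsection{The iteration}
For an integer $a\ge0$ let
$$
M(a)=\sum_{\cN'}\|F_{\cN'}\|_q^2,
$$
where $\cN'$ runs over the intersections of $\cN$ with the residue classes of $\Z^k$ modulo $p^a$. Put $a_0=(m+1)g$. Since $k(m+1)\le2d$, the triangle and Cauchy inequalities give
$$
\|F_\cN\|_q^2\le p^{ka_0}M(a_0)\le N^{2d\eta}M(a_0).
$$

Let $a\ge a_0$. In each class modulo $p^a$, apply Lemma~\ref{lem:step} with $i_0=1$. Then apply it with $i_0=2$ to each of the resulting parts, keeping the same $a$, and continue up to $i_0=k$. This gives
$$
M(a)\le\left(Cp^{g\eta}\right)^kM(a+g).
$$

We use this inequality $t=\lceil2/\eta\rceil$ times. By~\eqref{eq:g} we have $p^{a_0+tg}>N$, so every class modulo $p^{a_0+tg}$ contains at most one element of $\cN$. Therefore
$$
M(a_0+tg)=\sum_{\vn\in\cN}|c_\vn|^2\le\|F\|_2^2.
$$
Since $t\eta\le3$, the total loss in these $t$ steps is at most $C^{kt}N^{3k\eta}$. As $\mathcal P$ is finite, $C^{kt}$ is bounded in terms of $d$ and $\eta$. Altogether,
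$$
\|F_\cN\|_q^2\ll N^{5d\eta}\|F\|_2^2 .
$$
Since $\eta$ is arbitrary, this proves Theorem~\ref{thm:hyper}.

\section{Proofs of Theorem~\ref{thm:two} and Corollary~\ref{cor:distr}}

\subsection{Fourier coefficients of an arbitrary measure}
The next lemma is the dual form of Theorem~\ref{thm:hyper}. The same duality gives the level inequalities for Boolean functions, going back to Kahn, Kalai and Linial~\cite{KKL}.

\begin{lemma}\label{lem:level}
For $1\le r\le d$ and every probability measure $\mu$ on $\T_d$ we have
$$
\sum_{\vh\in\Gamma_r}|\widehat\mu(\vh)|^2\le N^{o(1)}D(\mu)^{2/q(r)}.
$$
\end{lemma}

\begin{proof}
Put $q=q(r)$, $\phi=\mathbf 1_\fC/\lambda(\fC)$ and $f=\mu*\phi$. Then $0\le f\le D(\mu)$ and $\|f\|_1=1$, so
$$
\|f\|_{q/(q-1)}\le D(\mu)^{1/q}.
$$
Every $\vh\in\Gamma_r$ satisfies $|h_j|\le dN^j$ for all $j$. Thus $\widehat\phi(\vh)$ is a product of $d$ factors $(\sin t)/t$ with $|t|\le\pi/2$, and hence $|\widehat\mu(\vh)|\ll|\widehat f(\vh)|$.

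Let $F(\vx)=\sum_{\vh\in\Gamma_r}\overline{\widehat f(\vh)}\,\e(\vh\cdot\vx)$. By H\"older's inequality and Theorem~\ref{thm:hyper},
$$
\|F\|_2^2=\int_{\T_d}F(\vx)f(\vx)\,d\vx\le\|F\|_q\,D(\mu)^{1/q}\le N^{o(1)}\|F\|_2\,D(\mu)^{1/q}.
$$
As $\|F\|_2^2=\sum_{\vh\in\Gamma_r}|\widehat f(\vh)|^2$, the result follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}
Write
$$
|S_d(\vx;\va,N)|^{2s}=\sum_\vh c(\vh)\,\e(\vh\cdot\vx),
$$
so that $c(\mathbf 0)=J_{s,d}(\va,N)$. Each term in the expansion of the left-hand side comes from two $s$-tuples of integers. After cancelling their common entries, we are left with two disjoint multisets $U,V$ of the same size $j\le s$. The frequency of the term is $\sum_{n\in U}\gamma(n)-\sum_{n\in V}\gamma(n)$.

This frequency determines $(U,V)$. Indeed, suppose that $(U',V')$ gives the same one. The multiset sums $U+V'$ and $U'+V$ have the same size, which is at most $2s\le d$, and the same power sums of degrees up to $d$. By Newton's identities they are equal. Disjointness then gives $U=U'$ and $V=V'$.

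Hence the non-zero frequencies split into disjoint sets $\cH_j\subseteq\Gamma_{2j}$, for $1\le j\le s$. Each $\vh\in\cH_j$ comes from $O(N^{s-j})$ terms, so $|c(\vh)|\ll N^{s-j}$. Therefore
$$
K_{s,d}(\mu,\nu;\va,N)-J_{s,d}(\va,N)=\sum_{\vh\ne\mathbf 0}c(\vh)\widehat\mu(\vh)\widehat\nu(\vh)\ll\sum_{j=1}^sN^{s-j}\sum_{\vh\in\Gamma_{2j}}|\widehat\mu(\vh)\widehat\nu(\vh)|.
$$
Cauchy's inequality and Lemma~\ref{lem:level} give the first assertion.

If $D(\mu)D(\nu)\ll N^{\vartheta(s,d)-\varepsilon}$, then the $j$-th term of the resulting bound is at most $N^{s-\varepsilon/q(2j)+o(1)}$. Since $q(2j)\le q(2)\le d^2/2$, we obtain~\eqref{eq:two}.

\subsection{Proof of Corollary~\ref{cor:distr}}
The exponential law has moments $j!$, is determined by them, and has a continuous distribution function. By the method of moments, there are therefore an integer $s$ and a number $\kappa>0$, depending only on $\varepsilon$, with the following property. If a law on $[0,\infty)$ has $j$-th moment within $\kappa$ of $j!$ for $1\le j\le s$, then its distribution function is uniformly within $\varepsilon$ of $1-e^{-t}$.

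Take $c=1/(8s)$ and $d_0=8s$. By~\eqref{eq:theta}, for $d\ge d_0$ and $j\le s$ we have $\vartheta(j,d)\ge cd^2+1$. Thus~\eqref{eq:two} and~\eqref{eq:diag} show that $|S_d(\vx+\vy;N)|^2/N$ satisfies these moment conditions once $N$ is large.

\section{Proofs of Theorems~\ref{thm:shift}--\ref{thm:lattice}}

In this section we abbreviate $J=J_{s,d}(\va,N)$ and $K(\mu,\nu)=K_{s,d}(\mu,\nu;\va,N)$. By~\eqref{eq:diag} we have $J\le s!N^s$.

\subsection{Proof of Theorem~\ref{thm:shift}}
Split $\fE$ into two parts according to the sign of the difference in its definition. Let $\fA$ be one of the parts, and suppose that it has positive measure. Averaging over $\bxi\in\fA$ gives
$$
|K(\mu_\fA,\mu_\fB)-J|>\rho N^s .
$$
By Theorem~\ref{thm:two} and~\eqref{eq:D}, for some $1\le j\le s$ we have
$$
\rho\le N^{-j+o(1)}\left(\lambda(\fA)\lambda(\fB)\right)^{-1/q(2j)}.
$$
Hence
$$
\lambda(\fA)\lambda(\fB)\le\rho^{-q(2j)}N^{-jq(2j)+o(1)}\le\rho^{-q(2)}N^{-\vartheta+o(1)}.
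$$
Adding the bounds for the two parts completes the proof.

\subsection{Proof of Theorem~\ref{thm:sumset}}
Put $\fA=\fB+\fB$. The non-negative function $\mathbf 1_\fA*\mathbf 1_{-\fB}$ equals $\lambda(\fB)$ at every point of $\fB$. Hence
$$
I_{s,d}(\fB;\va,N)\le\lambda(\fA)K(\mu_\fA,\mu_{-\fB}).
$$
Since $\lambda(\fA)\lambda(\fB)\ge\lambda(\fB)^2\ge N^{-\vartheta+\varepsilon}$, the result follows from~\eqref{eq:two}.

\subsection{Proof of Theorem~\ref{thm:convex}}
Put $\kappa=N^{-\varepsilon/d}$. By convexity, $\fB+\kappa\fB=(1+\kappa)\fB$ and $(1-\kappa)\fB+\kappa\fB=\fB$. Hence on $\R^d$ we have
$$
\frac{\mathbf 1_{(1-\kappa)\fB}*\mathbf 1_{\kappa\fB}}{\kappa^d\lambda(\fB)}\le\mathbf 1_\fB\le\frac{\mathbf 1_{(1+\kappa)\fB}*\mathbf 1_{-\kappa\fB}}{\kappa^d\lambda(\fB)}.
$$
For $0<|t|\le2$, let $\mu_t$ be the image in $\T_d$ of the uniform probability measure on $t\fB$. The projection from $t\fB$ to $\T_d$ has bounded multiplicity, so $D(\mu_t)\ll|t|^{-d}\lambda(\fB)^{-1}$. Integrating the last display against $|S_d(\vx;\va,N)|^{2s}$ gives
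$$
(1-\kappa)^dK(\mu_{1-\kappa},\mu_\kappa)\le\frac{I_{s,d}(\fB;\va,N)}{\lambda(\fB)}\le(1+\kappa)^dK(\mu_{1+\kappa},\mu_{-\kappa}).
$$
For both pairs of measures, the product of the two values of $D$ is
$$
O\left(\kappa^{-d}\lambda(\fB)^{-2}\right)=O\left(N^{\vartheta-\varepsilon}\right).
$$
By~\eqref{eq:two}, the two outer expressions are therefore both $J+O\bigl(\kappa N^s+N^{s-\varepsilon/d^2}\bigr)$, as required.

\subsection{Proof of Theorem~\ref{thm:lattice}}
Let $\mu$ be the Haar probability measure on the annihilator of $\Lambda$ in $\T_d$. Then $\widehat\mu=\mathbf 1_\Lambda$, so the number of solutions is $K_{s,d}(\mu,\mu;N)$.

The function $\mathbf 1_\fC/\lambda(\fC)$ is bounded by a constant multiple of the product of the Fej\'er kernels of orders $N,\ldots,N^d$ in the respective coordinates. Hence
$$
D(\mu)\ll\#\left\{\vh\in\Lambda:~|h_j|\le N^j,\ 1\le j\le d\right\}\le N^{\vartheta/2-\varepsilon},
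$$
and~\eqref{eq:two} applies.

\section{Further comments}

\subsection{Incomplete systems}
Theorem~\ref{thm:hyper} remains true, with the same $q(r)$, for $\gamma(n)=(n^{e_1},\ldots,n^{e_d})$ with any fixed exponents $1\le e_1<\ldots<e_d$. In Lemma~\ref{lem:interp} one uses the span of $X^{e_1},\ldots,X^{e_{km}}$. By Descartes' rule of signs, the derivative of a non-zero element of this span has fewer than $km$ positive zeros, counted with multiplicity. So $\Delta(\vz)$ is again a non-zero integer of size $N^{O(1)}$. After enlarging $\mathcal P$ accordingly, the rest of the proof is unchanged.

\subsection{Orthonormal systems of weights}
Let $\va^{(1)},\ldots,\va^{(L)}$ be orthonormal vectors in $\mathbb C^N$. Then
\begin{equation}\label{eq:ortho}
\Bigl\|\sum_{l=1}^L|S_d(\,\cdot\,;\va^{(l)},N)|^2-L\Bigr\|_{q(2)}\le N^{o(1)}L^{1/2}.
\end{equation}
Indeed, the function inside the norm has the distinct frequencies $\gamma(n)-\gamma(n')$ with $n\ne n'$. Its coefficients are the off-diagonal entries of an orthogonal projection of rank $L$, so its $L^2$ norm is at most $L^{1/2}$. Theorem~\ref{thm:hyper} now gives~\eqref{eq:ortho}.

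Applying~\eqref{eq:MVT} to each term would give $L$ in place of $L^{1/2}$. The bound~\eqref{eq:ortho} may be compared with the Strichartz inequalities for orthonormal functions of Frank, Lewin, Lieb and Seiringer~\cite{FLLS}.

\end{document}
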